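\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\norm}{Norm}
\DeclareMathOperator{\reg}{Reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{computation}[theorem]{Computation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Greenberg's conjecture at $p=2$ for real quadratic fields]{A shorter proof of Greenberg's conjecture at $p=2$ for $\Q(\sqrt f)$ with $0<f<10000$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
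Pagani proved that the $2$-class numbers in the cyclotomic $\Z_2$-extension of $\Q(\sqrt f)$ are bounded for $0<f<10000$, by reducing the problem to a computation in finite fields. We give a much shorter reduction. It takes place in a single layer of the tower, and uses one determinant and some divisions in a torsion-free module in place of Sinnott's index formula and duality over Gorenstein rings. The finite computation is Pagani's and has not been repeated.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime and let
\[ F=F_0\subset F_1\subset F_2\subset\dots \]
be the layers of the cyclotomic $\Z_p$-extension of a number field $F$. Write $h_n$ for the class number of $F_n$ and $\A_n$ for its $p$-class group. By a theorem of Iwasawa \cite{Iwa}, the order of $\A_n$ has the form $p^{\mu p^n+\lambda n+\kappa}$ for all large $n$. Greenberg's conjecture \cite{Gre} predicts that $\#\A_n$ is bounded when $F$ is totally real. For abelian fields $\mu$ vanishes \cite{FW}, but the vanishing of $\lambda$ is open even for real quadratic fields.

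We are concerned with $p=2$ and $F=\Q(\sqrt f)$. Several infinite families of such fields are known to satisfy the conjecture, see for instance \cite{OT}, \cite{Miz} and \cite{FK}. Adapting an algorithm that Kraft and Schoof \cite{KS} had designed for odd $p$, Pagani \cite{Pag} obtained the following result.

\begin{theorem*}
For every integer $f$ with $0<f<10000$, the orders of the groups $\A_n$ in the cyclotomic $\Z_2$-extension of $\Q(\sqrt f)$ are bounded.
\end{theorem*}

Pagani's proof has two parts. A computer evaluates discrete logarithms of cyclotomic units modulo auxiliary primes, and a long theoretical argument shows that the output implies the conjecture. The purpose of this paper is to simplify the second part.

\emph{The proof remains computer-assisted.} We neither remove the first part nor run it again. We take its outcome from \cite{Pag} and state it as Computation \ref{comp}. It is an assertion about explicit polynomials modulo a power of $2$, and the only class number that occurs in it is that of $\Q(\sqrt f)$. No lemma or theorem of \cite{Pag} is used.

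There are three simplifications. First, we compare only two consecutive layers, since by an observation of Fukuda \cite{Fuk} it is enough to find one $m$ for which $h_m/h_{m-1}$ is odd. Secondly, this ratio is expressed as a unit index by a single determinant, in the same way for all $f$. This replaces Sinnott's formula \cite{Sin}, the evaluation of the constant in it, and the determination of the group of circular units. Thirdly, we do not describe the dual of the quotient of units by cyclotomic units. We only use that a relation $qu=a\eta$ forces $a\psi(\eta)=0$ for every equivariant map $\psi$ with values modulo $q$. So Gorenstein duality, the Kummer pairing and Chebotar\"ev's theorem are not needed.

The auxiliary primes and the stopping conditions come from \cite{KS} and \cite{Pag}. Pagani also points out that Fukuda's result can replace his stabilization argument, and Proposition \ref{descent} is an elementary form of the idea of \cite[Lemma 1.7]{Pag}. Length arguments like Lemma \ref{length} appear in \cite{Pag} and \cite{MPS}. Recently Fukuda, Komatsu, Kumakawa and Sasaki extended the range to $f<10^6$; we know their work through Sasaki's account \cite{Sas}. An equivalent form of Theorem \ref{units}(c) is stated in \cite[Section 2]{Sas} as a consequence of Sinnott's formula, so what we add here is its direct proof. The two tricks in Lemma \ref{torsionfree} also occur in \cite[Section 4]{Sas} and \cite[Appendix B]{Pag} respectively.

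Section 1 introduces two cyclotomic units and reduces the conjecture to a statement about one unit group. Section 2 gives a criterion for this statement. In Section 3 we describe the computation and deduce the Theorem, and Section 4 contains a remark and an example. The determinant is evaluated in the appendix.

\section{Cyclotomic units in two consecutive layers}

Let $f\ge3$ be an odd squarefree integer which is not a prime congruent to $3$ modulo $4$. Then $4$ divides $\varphi(f)$. Let $F=\Q(\sqrt f)$; when $f\equiv3\bmod4$ we also allow $F=\Q(\sqrt{2f})$. In either case $F_n=\Q_n(\sqrt f)$ for $n\ge1$, where $\Q_n$ is the maximal real subfield of the $2^{n+2}$-th cyclotomic field.

The primes above $2$ are totally ramified in $F_n|F$. If $f\equiv1\bmod4$ this holds because $2$ is unramified in $F$. If $f\equiv3\bmod4$ it holds because $2$ ramifies in every quadratic subfield of $F_n$.

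\begin{lemma}[{\cite[Theorem 1]{Fuk}}]\label{fukuda}
If $\#\A_m=\#\A_{m-1}$ for some $m\ge1$, then $\#\A_n=\#\A_{m-1}$ for all $n\ge m$.
\end{lemma}

\begin{proof}
Put $\nu_n=((1+T)^{2^n}-1)/T$. As the ramified primes are totally ramified, there are finitely generated $\Z_2[[T]]$-modules $\mathcal Y\subset\mathcal X$ with $\A_n\cong\mathcal X/\nu_n\mathcal Y$ for all $n$ \cite[Lemma 13.18]{Was}. The hypothesis gives $\nu_m\mathcal Y=\nu_{m-1}\mathcal Y$, so $\nu_{m-1}\mathcal Y=0$ by Nakayama's lemma.
\end{proof}

From now on $m\ge1$ is fixed and $e=2^{m-1}$. Let $\gamma$ be a generator of $G=\gal(F_m|F)$ and let $\sigma$ generate $\gal(F_m|\Q_m)$. The polynomial ring $\Lambda=\Z_2[X]$ acts on $\Z_2[G]$-modules through $X\mapsto\gamma$. Put
\[ T=X-1,\qquad \nu=1+X+\dots+X^{e-1},\qquad N=(1+X^e)\nu. \]
Thus $N$ acts as the norm to $F$, and $T\nu=X^e-1$. Let $\chi$ be the quadratic character of $F$, let $\eps$ be a fundamental unit of $F$, and put
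\[ c=(1-\chi(2))h_0/2. \]
Note that $c=0$ exactly when $2$ splits in $F$.

\begin{definition}
Let $\zeta$ and $\xi$ be complex roots of unity of orders $2^{m+2}$ and $f$. Let $H\subset(\Z/f\Z)^\times$ be the kernel of the Jacobi symbol. We set
\begin{align*}
\beta&=1+\zeta+\zeta^{-1}=\zeta^{-1}\frac{1-\zeta^3}{1-\zeta},\\
\eta&=(-\zeta)^{-\varphi(f)/4}\prod_{a\in H}(\zeta\xi^a-\xi^{-a})
=\prod_{a\in H}i\,(\zeta^{1/2}\xi^a-\zeta^{-1/2}\xi^{-a}).
\end{align*}
\end{definition}

The element $\beta$ is a unit of $\Q_m$. The first expression for $\eta$ lies in $F_m(i)$ and the second is real, so $\eta\in F_m$. Moreover
\begin{equation}\label{etasq}\tag{1.1}
\eta^2=\prod_{a\in H}|1-\zeta\xi^{2a}|^2=\norm_{\Q(\zeta,\xi)|F_m}(1-\zeta\xi^2).
\end{equation}
Since the order of $\zeta\xi^2$ is not a prime power, $\eta$ is a unit. The next theorem is proved in the appendix.

\begin{theorem}\label{units}
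The units $\eta$ and $\beta$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The norm of $\beta$ to $F$ is $-1$. The number $c$ is an integer and, after replacing $\eps$ by $\eps^{-1}$ if necessary, the norm of $\eta$ to $F$ is $\pm\eps^c$.
\item The map $(\Z[X]/(N))^2\to O_{F_m}^\times/O_F^\times$ given by $(a,b)\mapsto\eta^a\beta^b$ is injective and has finite cokernel.
\item The group generated by $O_{F_{m-1}}^\times$ and the $G$-conjugates of $\eta$ and $\beta$ has index $h_m/h_{m-1}$ in $O_{F_m}^\times$.
\end{enumerate}
\end{theorem}

We write the modules $E_n=O_{F_n}^\times\otimes\Z_2$ additively, and put
\[ E=E_m,\qquad C=\Lambda\eta+\Lambda\beta. \]
The only non-zero torsion element of $E$ is the image $w$ of $-1$. By part (a) we have $w=N\beta$.

\begin{proposition}\label{descent}
If $\nu E\subset E_0+C$, then $h_m/h_{m-1}$ is odd.
\end{proposition}

\begin{proof}
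Let $u\in E$ and write $\nu u\equiv a\eta+b\beta\bmod E_0$. Multiply by $1+X^e$. Since $Nu\in E_0$, Theorem \ref{units}(b), tensored with $\Z_2$, shows that $N$ divides $(1+X^e)a$ and $(1+X^e)b$. Hence $a=\nu a'$ and $b=\nu b'$ with $a',b'\in\Lambda$.

The element $v=u-a'\eta-b'\beta$ satisfies $\nu v\in E_0$. So $(X^e-1)v=T\nu v=0$, which means that $v\in E_{m-1}$. Therefore $E=E_{m-1}+C$, and the index in Theorem \ref{units}(c) is odd.
\end{proof}

\section{A criterion modulo a power of two}

Put $V=E/D$, where
\[ D=\begin{cases}\Lambda\beta,&\text{if }c\ne0,\\ \Lambda\beta+\Z_2\eps,&\text{if }c=0.\end{cases} \]
Since $w\in D$, the relation $N\eta=c\eps$ holds in $V$. In both cases $\eps$ has finite order in $V/\Lambda\eta$, so this group is finite by Theorem \ref{units}(b).

We shall use that $\FF_2[G]=\FF_2[T]/(T^{2^m})$ and that $N=T^{2^m-1}$ in this ring. Thus every non-zero element of $\FF_2[G]$ divides $N$, and only $0$ and $N$ are killed by $T$.

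\begin{lemma}\label{torsionfree}
The $\Z_2$-module $V$ is torsion-free.
\end{lemma}

\begin{proof}
If $a\beta\in2E$, then $a=0$ in $\FF_2[G]$. Otherwise $w=N\beta$ would lie in $2E$, whereas $-1$ is not a square in a real field.

Now let $u\in E$ and $2u=a\beta+z\eps$, with $z=0$ if $c\ne0$. Suppose that $z$ is odd, so that $2$ splits in $F$. Applying $T$ gives $Ta\beta\in2E$. Hence $a$ is $0$ or $N$ in $\FF_2[G]$, and one of $\pm\eps$ is a square in $F_m$. Its square root generates $F_1=F(\sqrt2)$ over $F$, so one of $\pm2\eps$ is a square in $F$. This is impossible, as $2$ is unramified in $F$.

So $z$ is even, and then $a=0$ in $\FF_2[G]$. Thus $2u\in2D$. Since $w\in D$, we get $u\in D$.
\end{proof}

\begin{definition}
Let $q\ge2$ be a power of $2$ and let
\[ R=\Lambda/(q,X^{2^m}-1)=(\Z/q\Z)[G]. \]
A \emph{test modulo $q$} is a $\Lambda$-linear map $\psi:V\to R$. We consider the ideals
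\[ I=(c,T),\qquad J=\{\psi(\eta):\psi\text{ is a test modulo }q\} \]
of the ring $R$.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that
\begin{enumerate}[label=(\roman*)]
\item $J$ contains $q/2$ if $c\ne0$, and contains $(q/2)T$ if $c=0$;
\item $\nu I\subset J$.
\end{enumerate}
Then $\#\A_n=\#\A_{m-1}$ for all $n\ge m$.
\end{theorem}

\begin{proof}
We work in $V$, where powers of $2$ can be cancelled. Applying the tests to an equation $qu=a\eta$, with $u\in V$ and $a\in\Lambda$, we see that
\begin{equation}\label{key}\tag{2.1}
qu=a\eta\quad\Longrightarrow\quad aJ=0\text{ in }R.
\end{equation}

We first show that $qV\subset\Lambda\eta$. If not, some $u\in V$ has order exactly $q$ in the finite $2$-group $V/\Lambda\eta$. Write $qu=a\eta$. If $c\ne0$, then \eqref{key} and (i) give $a=0$ in $\FF_2[G]$. If $c=0$, they show that $a$ is $0$ or $N$ in $\FF_2[G]$, and in this case $N\eta=0$. Either way $qu\in2\Lambda\eta$. So $(q/2)u\in\Lambda\eta$, a contradiction.

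Now let $u\in V$ be arbitrary and write $qu=a\eta$. By \eqref{key} and (ii), both $T$ and $c$ kill $\nu a$ in $R$. Hence $\nu a=sN$ in $R$, for an integer $s$ such that $q$ divides $sc$. Therefore there is $y\in\Lambda$ with
\[ q\nu u=sN\eta+qy\eta=q\Bigl(\frac{sc}{q}\,\eps+y\eta\Bigr). \]
Cancelling $q$ we obtain $\nu V\subset\Z_2\eps+\Lambda\eta$, so that $\nu E\subset E_0+C$. Proposition \ref{descent} and Lemma \ref{fukuda} finish the proof.
\end{proof}

Condition (ii) can also be checked by counting.

\begin{lemma}\label{length}
We have $J\subset I$. If $[I:J]<2^m$, then $\nu I\subset J$.
\end{lemma}

\begin{proof}
Let $\psi$ be a test. The element $\psi(\eps)$ is $G$-invariant, so it equals $sN$ for an integer $s$. Then $N\psi(\eta)=csN$, which says that $\psi(\eta)\equiv cs\bmod T$. Hence $J\subset I$.

If $[I:J]<2^m$, then $I/J$ has length at most $m-1$ over the local ring $R$. It is therefore killed by $\nu=\prod_{j=0}^{m-2}(1+X^{2^j})$, which is a product of $m-1$ non-units.
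\end{proof}

\section{The computation and the proof of the Theorem}

We recall what the algorithm of \cite[Section 4]{Pag} computes. Let $q=2^{m+1}$ and let $h$ be the class number of $\Q(\sqrt f)$. Let $\alpha$ be the automorphism of $\Q(\zeta,\xi)$ that cubes $\zeta$ and fixes $\xi$. It generates $\gal(F_m|F')$, where
\[ F'=\begin{cases}\Q(\sqrt f),&\text{if }f\equiv1\bmod4,\\ \Q(\sqrt{2f}),&\text{if }f\equiv3\bmod4.\end{cases} \]
Indeed, $\alpha$ generates $\gal(\Q_m|\Q)$, and it fixes both $\sqrt{-2}$ and the quadratic field $\Q(\sqrt{\pm f})\subset\Q(\xi)$. For the moment we take $F=F'$ and $\gamma=\alpha^{-1}$.

For a prime $r\equiv1\bmod2^{m+2}f$, choose a ring homomorphism $\Z[\zeta,\xi]\to\FF_r$ and a surjective homomorphism $\FF_r^\times\to\Z/2^{m+1}\Z$. Denote their composite on units by $\log_r$. Then
\[ \psi_r(u)=\sum_{j=0}^{2^m-1}\log_r(\alpha^ju)X^j \]
defines a $\Lambda$-linear map $E\to R$, and $\psi_r(w)=0$ because $2^{m+2}$ divides $r-1$. Starting from finitely many $\psi_r$, one proceeds as follows.

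\begin{enumerate}
\item This step is performed only if $f\equiv1\bmod8$. Let $\delta$ be a square root of $\prod_{a\in(\Z/f\Z)^\times}(1-\xi^a)^{\chi(a)}$. Dirichlet's class number formula says that $\delta=\pm\eps^{\pm h}$. Write $\psi_r(\delta)=d_rN$ with $d_r\in\Z$. Replace the maps $\psi_r$ by the maps
\[ \frac{d_r}{t}\psi_{r'}-\frac{d_{r'}}{t}\psi_r,\qquad t=\gcd(d_r,d_{r'},2^{m+1}), \]
which vanish on $\delta$.
\item Each map $\psi$ at hand satisfies $N\psi(\beta)=\psi(w)=0$, so $\psi(\beta)=Tb_\psi$ for some $b_\psi\in R$. Form the maps $b_\psi\psi'-b_{\psi'}\psi$, which vanish on $\beta$.
\item Let $J_m\subset R$ be the ideal generated by the values at $\eta$ of the maps of step (2).
\end{enumerate}

Let $2^{m_0}$ be the $2$-part of $h$ if $f\equiv1\bmod4$, and the $2$-part of $h/2$ if $f\equiv3\bmod4$. Pagani's program increases $m$ until the conditions below hold, and he reports that it stopped for every $f$ in the range.

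\begin{computation}[{\cite[Sections 4 and 6]{Pag}}]\label{comp}
Let $3\le f<10000$ be odd and squarefree, and suppose that $f\equiv1\bmod8$ or that $h$ is even. Then there are a level $1\le m\le12$ and a finite set of primes $r$ with the following property.
\begin{enumerate}[label=(\alph*)]
\item If $f\not\equiv1\bmod8$, then $2^m\in J_m$, and either $\nu\in J_m$ or $[R:J_m]<2^{m+m_0}$.
\item If $f\equiv1\bmod8$, then $m\ge m_0$ and $2^{m-m_0}T\in J_m$, and either $\nu T\in J_m$ or $[TR:J_m]<2^m$.
\end{enumerate}
\end{computation}

In case (b) Pagani divides the ideal by $T$ and writes the first condition accordingly; see formula (4.4) and the second example in \cite{Pag}.

\begin{proof}[Proof of the Theorem]
The fields $\Q(\sqrt f)$ and $\Q(\sqrt{2f})$ have the same cyclotomic $\Z_2$-extension, so we may take $f$ odd and squarefree. A Galois $2$-extension of a field with odd class number, ramified at no more than one place, has odd class number \cite[Theorem 10.4]{Was}. This settles $f=1$, and all $f\not\equiv1\bmod8$ with $h$ odd. By genus theory the latter include the primes $f\equiv3\bmod4$. For the remaining $f$, take $m$ as in Computation \ref{comp}. We check the hypotheses of Theorem \ref{criterion}.

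\emph{Suppose that $f\equiv1\bmod8$.} We change the modulus to $q=2^{m+1-m_0}$. The maps of step (2) vanish on $\beta$ and on $h\eps$ modulo $2^{m+1}$. Hence their reductions modulo $q$ vanish on $\beta$ and $\eps$, and are tests. So $J$ contains the image of $J_m$, while $I=(T)$. Now (b) gives (i). It also gives (ii), either directly or by Lemma \ref{length}.

\emph{Suppose that $f\not\equiv1\bmod8$.} We keep $q=2^{m+1}$. The maps of step (2) are tests for the field $F'$, so $J_m\subset J$ and (i) holds. If $\nu\in J_m$, then (ii) holds as well and we are done.

Otherwise we take $F=\Q(\sqrt f)$, for which the $2$-part of $c$ is $2^{m_0}$. We claim that
\begin{equation}\label{claim}\tag{3.1}
2^m\in J,\qquad [R:J]<2^{m+m_0}.
\end{equation}
If $f\equiv5\bmod8$, then $F=F'$ and this follows from (a). If $f\equiv3\bmod4$, we use the generator $\gamma=\sigma\alpha^{-1}$ of $\gal(F_m|F)$. This does not change $D$, since $\sigma$ fixes $\beta$. By Theorem \ref{units}(b), $D$ has rank $2^m-1$, so it has finite index in $O_{\Q_m}^\times\otimes\Z_2$. Thus $(1+\sigma)V$ is torsion, and $\sigma=-1$ on $V$ by Lemma \ref{torsionfree}. Consequently, composing with the automorphism $X\mapsto-X$ of $R$ turns tests for $F'$ into tests for $F$. So \eqref{claim} follows from (a) in this case too.

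Since $2^m\in J\subset I$, the ring $R/I=\Z/(c,2^{m+1})$ has order $2^{m_0}$. Hence $[I:J]<2^m$, and Lemma \ref{length} gives (ii).
\end{proof}

\section{A remark on the algorithm and an example}

\begin{remark}
In \cite[Section 4]{Pag} the automorphism $\alpha$ is said to generate $\gal(F_m|\Q(\sqrt f))$ also when $f\equiv3\bmod4$, although it then changes the sign of $\sqrt f$. This is why we allowed the base field $\Q(\sqrt{2f})$. The proof above applies to the formulas as they are printed there, and shows that the discrepancy is harmless. If the maps $\psi_r$ are formed with a generator of $\gal(F_m|\Q(\sqrt f))$ instead, the same proof works with $F=\Q(\sqrt f)$ throughout.
\end{remark}

\subsection*{Example}
Let $f=949$, so that $c=h=2$. Take $m=2$ and $q=8$. The following values are listed in \cite[Section 5]{Pag}.
\[
\begin{array}{|c|c|c|}
\hline
r&\psi_r(\eta)&\psi_r(\beta)/T\\
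\hline
45553&2T^3+5T+2&2T^2+2T+3\\
136657&4T^3+5T&7T^2+5T+3\\
151841&T^3+7T^2+2T&6T^2+6T+6\\
\hline
\end{array}
\]
The $2\times2$ minors of the last two columns lie in $J$. Modulo $(4,2T,T^3)$, the two minors formed from consecutive rows are $2+T^2$ and $T^2$. By Nakayama's lemma they generate $(2,T^2)$. This ideal contains $q/2=4$ and $\nu I=(T+2)(2,T)$. So $\#\A_n=\#\A_1$ for all $n\ge1$.

\appendix
\section{The index formula}

We use two classical facts. Let $\theta\ne1$ be an even primitive Dirichlet character whose conductor divides $M$, and let $\omega$ be a root of unity of order $M$. Then
\begin{equation}\label{Lvalue}\tag{A1}
\Bigl|\frac12\sum_{a\in(\Z/M\Z)^\times}\theta(a)\log|1-\omega^a|\Bigr|
=\Bigl|L'(0,\theta)\prod_{p\mid M}(1-\theta(p))\Bigr|.
\end{equation}
For a real abelian field $K$, the analytic class number formula reads
\begin{equation}\label{cnf}\tag{A2}
h_K\reg_K=\prod_{\theta\ne1}L'(0,\theta),
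\end{equation}
where $\theta$ runs over the characters of $K$. In particular $L'(0,\theta)\ne0$. See \cite[Chapter 4 and Section 8.1]{Was}; we have used the functional equation to pass from $s=1$ to $s=0$.

\begin{proof}[Proof of Theorem \ref{units}]
We view a character $\rho$ of $G\cong\gal(\Q_m|\Q)$ as a Dirichlet character of $2$-power conductor. The characters of $F_m$ are then the $\rho$ and the $\chi\rho$, all taken to be primitive. For $u\in F_m^\times$ put
\[ \ell_\rho(u)=\sum_{g\in G}\rho(g)\log|gu|. \]
From \eqref{Lvalue}, \eqref{etasq} and the definition of $\beta$ we get
\begin{equation}\label{ell}\tag{A3}
\begin{aligned}
|\ell_\rho(\eta/\sigma\eta)|&=|(1-(\chi\rho)(2))\,L'(0,\chi\rho)|&&\text{for all }\rho,\\
|\ell_\rho(\beta)|&=|(1-\rho(3))\,L'(0,\rho)|&&\text{for }\rho\ne1.
\end{aligned}
\end{equation}
Let $\rho\ne1$. Then $(\chi\rho)(2)=0$, because the inertia group at $2$ contains $G$. Also $\rho(3)\ne1$, because $3$ generates $(\Z/2^{m+2}\Z)^\times/\{\pm1\}$. So both quantities in \eqref{ell} are non-zero.

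(a) The norm of $\beta$ to $\Q_{m-1}$ is
\[ 1-(\zeta+\zeta^{-1})^2=-(1+\zeta^2+\zeta^{-2}), \]
which is $-1$ when $m=1$. By induction on $m$, its norm from $\Q_m$ to $\Q$ is $-1$. Next, let the norm of $\eta$ to $F$ be $\pm\eps^k$. For $\rho=1$, formula \eqref{ell} says that $2|k|\reg_F=(1-\chi(2))h_0\reg_F$. So $|k|=c$.

(b) Suppose that $\eta^a\beta^b\in F$. Apply $1-\sigma$, which kills $\beta$, and then $\ell_\rho$ with $\rho\ne1$, which kills $F^\times$. We find $a(\rho(\gamma)^{-1})=0$ for all $\rho\ne1$, so $N$ divides $a$. Then $\beta^b\in F$, and applying $\ell_\rho$ shows that $N$ divides $b$. The cokernel is finite because both groups have rank $2^{m+1}-2$.

(c) Let $U$ be the group in question and let $\tau=\gamma^e$. Since $u\cdot\tau u\in F_{m-1}$ for all $u\in F_m$, the group $U$ is generated by $-1$, by $2e-1$ fundamental units of $F_{m-1}$, and by the units $\gamma^j\eta$ and $\gamma^j\beta$ with $0\le j<e$.

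Form the $4e\times4e$ matrix whose columns are indexed by $g\in\gal(F_m|\Q)$, and whose rows are $(1,\dots,1)$ and the vectors $(\log|gu|)_g$ for these $4e-1$ units $u$. Its determinant has absolute value $4e\,[O_{F_m}^\times:U]\reg_{F_m}$.

For $g=\gamma^{-k}$ and $g=\sigma\gamma^{-k}$ with $0\le k<e$, subtract column $\tau g$ from column $g$. The first $2e$ rows now vanish in these $2e$ columns, so the matrix is block triangular. One diagonal block has determinant $\pm2e\reg_{F_{m-1}}$. The other one is
\[ \begin{pmatrix}P(\eta)&P(\sigma\eta)\\P(\beta)&P(\beta)\end{pmatrix},
\qquad P(u)=\bigl(\log|\gamma^{j-k}(u/\tau u)|\bigr)_{0\le j,k<e}, \]
and its determinant is $\det P(\eta/\sigma\eta)\det P(\beta)$.

For each of the $e$ characters $\rho$ with $\rho(\tau)=-1$, the vector $(\rho(\gamma)^{-k})_k$ is an eigenvector of $P(u)$ with eigenvalue $\ell_\rho(u)$. These vectors are independent. Therefore
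\[ 2\,[O_{F_m}^\times:U]\,\frac{\reg_{F_m}}{\reg_{F_{m-1}}}
=\prod_{\rho(\tau)=-1}\bigl|(1-\rho(3))\,L'(0,\rho)\,L'(0,\chi\rho)\bigr|. \]
The numbers $\rho(3)$ are the roots of $X^e+1$, so the factors $1-\rho(3)$ have product $2$. The characters $\rho$ and $\chi\rho$ on the right are exactly the characters of $F_m$ that do not belong to $F_{m-1}$. By \eqref{cnf} the right-hand side is
\[ 2\,\frac{h_m\reg_{F_m}}{h_{m-1}\reg_{F_{m-1}}}, \]
and so $[O_{F_m}^\times:U]=h_m/h_{m-1}$.
\end{proof}

\end{document}
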